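\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,booktabs,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
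\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{Sym}

\title{Universal Discrepancy Testing for Polynomial Threshold Functions \\ from a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient learners with certified, near-optimal error have so far needed either a low-dimensional concept or a very specific marginal, such as the Gaussian. We remove both restrictions for polynomial threshold functions (PTFs). We ask only that the marginal satisfy a Poincar\'e inequality and that its negative log-density have Hessian bounded from above. This covers every isotropic log-concave distribution after adding Gaussian noise of any fixed variance, as well as many distributions that are far from log-concave.

We give a single tester, consisting of two eigenvalue computations, that accepts every such distribution. Whenever it accepts a sample, every function of constantly many constant-degree PTFs is approximated on that sample by a polynomial whose degree does not depend on the dimension. For fixed parameters, this yields polynomial-time (1) localized discrepancy testing between unknown distributions, (2) universal testable learning with error $\opt+\eps$, and (3) testable learning with distribution shift from an unknown training marginal. It also yields sandwiching polynomials of dimension-free degree. In general the degree is a tower whose height depends on the degree of the PTFs. For well-conditioned log-concave marginals and noisy Lipschitz generative models, a strengthened tester achieves degree $\poly(1/\eps)$.
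\end{abstract}

\section{Introduction}

A classifier trained on one distribution is often used on another. The theory of domain adaptation bounds the resulting loss in terms of discrepancy distance \cite{BBCKPV10,MMR09}, which is NP-hard to approximate in general \cite{CKKSV24}. Testable learning with distribution shift (TDS learning) \cite{KSV24} offers an algorithmic alternative. The learner sees labeled training data and unlabeled test data, and either rejects or outputs a hypothesis whose test error is certified. It must accept when the two marginals coincide.

Chandrasekaran, Klivans, Kontonis, Stavropoulos and Vasilyan \cite{CKKSV24} showed that it is enough to certify the discrepancy \emph{localized} at the learned hypothesis $h$, that is, to bound
\[
\sup_{f\in\C}\Bigl|\pr_{x\sim\D'}[h(x)\ne f(x)]-\pr_{x\sim\D}[h(x)\ne f(x)]\Bigr|.
\]
They proposed equipping known learning algorithms with such testers. They also asked for testers that are \emph{universal}, meaning that they accept a broad family of distributions.

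The results obtained since then fall mainly into two groups. In the first, the concept depends on a few directions, and one can work with low-dimensional marginals of a fairly general distribution \cite{GKSV23,KSV26,DKM26}. In the second, the concept is high-dimensional and the marginal is Gaussian or uniform on the hypercube \cite{CKKSV24,STW24}. Polynomial threshold functions belong to the second group, and their analysis relies on independence or rotation invariance \cite{DKN10,Kan11a,Kan11b}. Real features have neither property. This raises the question that we address: \emph{is there a checkable, non-parametric condition on the data under which PTFs can be learned with optimal, certified error?}

We show that a spectral gap, together with smoothness of the density, is such a condition.

\subsection{Our Contributions}

Let $\DD_\kappa$ be the family of densities $e^{-V}$ on $\R^d$ with $\nabla^2V\preceq\kappa I$ and Poincar\'e constant at most $\kappa$. We assume no independence, symmetry or convexity. In the following, the degree $k$ of the PTFs, the number $m$ of PTFs, the accuracy $\eps$ and the parameter $\kappa$ are constants.

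\paragraph{Universal Discrepancy Testing.} We give a polynomial-time localized discrepancy tester for arbitrary functions of $m$ degree-$k$ PTFs (Theorem~\ref{thm:disc}). It works for every hypothesis $h$, and it needs only samples from the two distributions. Its soundness requires no assumption on either of them, and it accepts whenever $\D=\D'\in\DD_\kappa$.

\paragraph{Optimal Error without Knowing the Marginal.} We obtain a tester-learner with error $\opt+\eps$ that accepts all of $\DD_\kappa$, and a TDS learner for an unknown training marginal with the error guarantee of \cite{CKKSV24} (Theorem~\ref{thm:learn}). To our knowledge, error $\opt+\eps$ in polynomial time was not known over $\DD_\kappa$ even for one quadratic threshold function and even without a tester.

\paragraph{Sandwiching beyond Product Measures.} PTFs have sandwiching polynomials of dimension-free degree under every distribution in $\DD_\kappa$ (Corollary~\ref{cor:sandwich}). Equivalently, matching constantly many moments of such a distribution fools PTFs. This extends the Gaussian theorem of \cite{Kan11b,STW24} to a non-parametric family of dependent distributions.

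\medskip
The spectral gap cannot be replaced by light tails. Learning quadratic threshold functions under all smooth subgaussian marginals is as hard as distribution-free agnostic learning of low-weight halfspaces (Proposition~\ref{prop:hard}).

\subsection{Our Techniques}

We cannot approximate $\sign(p(x))$ by a univariate polynomial in $p(x)$, because the tails of $p(x)$ can be too heavy \cite{STW24}. Moreover, a general member of $\DD_\kappa$ has no usable orthogonal basis. An empirical distribution, which is what the tester sees, has no spectral gap at all. Our argument therefore uses only inequalities between low-degree \emph{polynomials}.

\paragraph{Two Checkable Inequalities.} We restrict the Poincar\'e inequality and an integration-by-parts bound to polynomials of degree at most $\ell$. Both restrictions are statements about explicit moment matrices. They can be checked exactly, and they survive sampling. We call a distribution that satisfies them \emph{tame}.

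\paragraph{Separating the Heavy Tails.} Under a tame distribution, we write a degree-$k$ polynomial as a bounded number of signed squares of lower-degree polynomials, plus a lower-degree term, plus a polynomial $q$ with $|\nabla q|$ nearly constant. The last property follows from a matrix form of the Poincar\'e inequality. The polynomial $q$ then has subexponential moments, and $e^{iq}$ is approximated by a polynomial in $q$. The remaining terms are handled by induction on $k$.

\paragraph{Anti-Concentration from Approximation.} The induction approximates gradients as well as values. This lets us apply the integration-by-parts bound to non-polynomial test functions, even on an empirical distribution. It follows that $p$ is rarely close to zero, so $\sign(p)$ may be replaced by a smooth function of $p$.

\subsection{Related Work}

\paragraph{Polynomial Threshold Functions.} Under the Gaussian, PTFs are agnostically learnable by polynomial regression \cite{KKMS08,Kan11a}. They are fooled by bounded independence \cite{DKN10,Kan11b} and are testably learnable in time $d^{\poly(1/\eps)}$ for each fixed degree \cite{STW24}. A TDS learner for degree two appears in \cite{CKKSV24}. For more general marginals, \cite{DKS18} learns PTFs to an error that is a small power of $\opt$. Polynomial approximation theorems for strongly log-concave measures have been announced by Bizeul and Klartag; see \cite{LMV26}. We do not use them.

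\paragraph{Low-Dimensional Concepts.} Functions of halfspaces can be agnostically learned under log-concave and smoothed subexponential marginals \cite{KKM13}. The work \cite{KSV26} gives sandwiching polynomials for concepts of low intrinsic dimension under strictly subexponential marginals. The work \cite{DKM26} learns such concepts to error $(1+c)\opt+\eps$ under log-concave marginals, and does so testably when the marginal is known. The bounds in these works grow with the intrinsic dimension, which is $d$ for a general PTF.

\paragraph{Universal Testers and Certificates.} Testable learning was introduced in \cite{RV23} and connected to sandwiching in \cite{GKK23}. The universal tester-learner of \cite{GKSV23} achieves error $O(\opt)+\eps$ for homogeneous halfspaces, under a Poincar\'e inequality and regularity of low-dimensional marginals. Sum-of-squares certificates are known for moments of linear forms \cite{KS17,DHPT25,Sto26} and, in quasi-polynomial time, for their anti-concentration under certain non-Gaussian distributions \cite{BKRTV24}.

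\paragraph{Origins of the Tools.} Splitting a Gaussian polynomial into products and a regular part is due to \cite{Kan11b}; see also \cite{DS14}. Controlling $|\nabla q|$ through the Hessian is the idea behind second-order Poincar\'e inequalities \cite{Cha09}. Lemma~\ref{lem:matrix} is a fourth-moment instance of the matrix inequalities studied in \cite{HT21}, and Lemma~\ref{lem:moments} uses a standard recursion \cite{AS94}. Comparing a polynomial with its successive derivatives follows \cite{Kan12}, and integration by parts is the usual route to anti-concentration in Malliavin calculus. Chow matching is from \cite{CKKSV24}. Our contribution is to carry out the whole argument using two inequalities that can be checked on a sample.

\section{Preliminaries}

We assume $d\ge2$ and $\kappa\ge2$. For a tensor $T$, $|T|$ is the Euclidean norm of its entries. Given a distribution $\mu$ on $\R^d$, we write
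\[
\|F\|_r=(\E_\mu|F|^r)^{1/r},\qquad \|F\|_{1,r}=\|F\|_r+\|\nabla F\|_r .
\]
For a finite multiset $X$, $\E_X$ is the average over $X$. The notation $\poly(t)$ stands for a quantity at most $Ct^C$, where $C$ may depend on the PTF degree $k$ and on nothing else. We write $\exp^{(j)}$ for the $j$-fold iterated exponential.

\paragraph{Concepts and Marginals.} The class $\C_{k,m}$ consists of the functions $\Phi(\sign p_1,\dots,\sign p_m)$, where $\Phi:\{\pm1\}^m\to\{\pm1\}$ is arbitrary and each $p_i$ is a polynomial of degree at most $k$ on $\R^d$.

\begin{definition}[Smooth Distributions with a Spectral Gap]
A distribution belongs to $\DD_\kappa$ if it has a density $e^{-V}$, with $V\in C^2(\R^d)$ and $\nabla^2V\preceq\kappa I$, and if $\var f\le\kappa\,\E|\nabla f|^2$ for all locally Lipschitz, square-integrable $f$. It belongs to $\GG_\kappa\subseteq\DD_\kappa$ if it is also the image of a standard Gaussian, of any dimension, under a $\sqrt\kappa$-Lipschitz map.
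\end{definition}

Members of $\DD_\kappa$ have exponential tails, and hence all moments. If $Y$ has Poincar\'e constant $C$ and $G$ is an independent standard Gaussian, then $Y+\sigma G$ lies in $\DD_\kappa$ with $\kappa=\max\{2,C+\sigma^2,\sigma^{-2}\}$. By the recent proof of the KLS conjecture \cite{BKL26}, $C$ is a universal constant for every isotropic log-concave $Y$. We use that result only for this example. The family $\GG_\kappa$ contains all densities with $\kappa^{-1}I\preceq\nabla^2V\preceq\kappa I$ \cite{Caf00}. For suitable $\kappa$, it also contains any Lipschitz image of a Gaussian with independent Gaussian noise added.

\paragraph{Learning Setting.} For a distribution of labeled examples, $\err(h)=\pr[h(x)\ne y]$ and $\opt=\inf_{f\in\C_{k,m}}\err(f)$. With separate training and test distributions, we use subscripts and set $\lambda=\inf_{f\in\C_{k,m}}(\err_{\rm train}(f)+\err_{\rm test}(f))$.

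\paragraph{Tame Distributions.} The following property is what our tester certifies.

\begin{definition}[Tameness]\label{def:tame}
A distribution $\mu$ with finite moments is \emph{$(\kappa,\ell)$-tame} if all real polynomials $f,g$ of degree at most $\ell$ satisfy
\begin{align}
\var_\mu f&\le\kappa\,\|\nabla f\|_2^2,\tag{P}\label{eq:P}\\
\bigl(\E_\mu[\nabla f\cdot\nabla g]\bigr)^2&\le\kappa\,\|f\|_2^2\,\bigl(\|\nabla g\|_2^2+\|\nabla^2g\|_2^2\bigr).\tag{S}\label{eq:S}
\end{align}
It is \emph{strongly $(\kappa,\ell)$-tame} if in addition, for all such $f$ and all even $n$ with $2\le n\le\ell$,
\begin{equation}
\|f-\E_\mu f\|_n\le\sqrt{\kappa n}\,\|\nabla f\|_n.\tag{G}\label{eq:G}
\end{equation}
\end{definition}

Summing over coordinates, and using Cauchy--Schwarz for \eqref{eq:S}, shows that \eqref{eq:P} and \eqref{eq:S} also hold for tensor-valued polynomials. Both notions of tameness depend only on the moments of $\mu$ up to degree $2\ell^2$.

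\section{Technical Overview}

\subsection{Polynomial Approximation from Two Inequalities}

Our main structural result applies to any tame distribution, including those with finite support.

\begin{theorem}[Tameness Implies Approximation]\label{thm:approx}
For $k,m\ge1$ and $\eps\in(0,1)$, there is $\ell=\exp^{(2k)}(\poly(\kappa m/\eps))$ with the following property. For every $d$, every $(\kappa,\ell)$-tame distribution on $\R^d$ and every $f\in\C_{k,m}$, some polynomial $Q$ of degree at most $\ell$ satisfies $\|f-Q\|_2\le\eps$. For strongly tame distributions, one can take $\ell=\poly(\kappa m/\eps)$.
\end{theorem}

The proof is in Section~\ref{sec:approx}. Since tameness is determined by low-degree moments, approximation gives sandwiching with no further construction.

\begin{corollary}[Sandwiching]\label{cor:sandwich}
For $\D\in\DD_\kappa$ and $f\in\C_{k,m}$, there are polynomials $p_{\rm down}\le f\le p_{\rm up}$ of degree $\exp^{(2k)}(\poly(\kappa m/\eps))$ with $\E_\D[p_{\rm up}-p_{\rm down}]\le\eps$. For $\D\in\GG_\kappa$, degree $\poly(\kappa m/\eps)$ suffices.
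\end{corollary}

Sandwiching polynomials are also the basis of known algorithms for learning with abstention \cite{CGKSV26}.

\subsection{Universal Testers and Learners}

In the next two theorems, $(\DD,L)$ is either row of Table~\ref{tab:main}. The algorithms are given $k,m,\kappa,\eps$ and the choice of row, and no other information about the distributions. Each guarantee holds with probability at least $0.9$.

\begin{table}[ht]
\centering
\begin{tabular}{ccl}
\toprule
\textbf{Accepted family $\DD$} & \textbf{Exponent $L$} & \textbf{Examples}\\
\midrule
$\DD_\kappa$ & $\exp^{(2k)}(\poly(\kappa m/\eps))$ & Isotropic log-concave plus Gaussian noise\\
\midrule
$\GG_\kappa$ & $\poly(\kappa m/\eps)$ & \begin{tabular}{@{}l@{}}Well-conditioned log-concave;\\ noisy Lipschitz generative models\end{tabular}\\
\bottomrule
\end{tabular}
\caption{Time and sample complexity $d^L$ for functions of $m$ degree-$k$ PTFs.}
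\label{tab:main}
\end{table}

\begin{theorem}[Universal Localized Discrepancy Testing]\label{thm:disc}
There is a tester that receives a hypothesis $h:\R^d\to\{\pm1\}$ and samples from arbitrary distributions $\D,\D'$ on $\R^d$. It uses $d^L$ time, samples and evaluations of $h$, and satisfies the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item (Soundness.) Either it rejects, or $|\pr_{\D'}[h\ne f]-\pr_{\D}[h\ne f]|\le\eps$ for all $f\in\C_{k,m}$.
\item (Completeness.) If $\D=\D'\in\DD$, it accepts.
\end{enumerate}
\end{theorem}

\begin{theorem}[Universal Testable and TDS Learning]\label{thm:learn}
The following algorithms for $\C_{k,m}$ exist, each using $d^L$ time and samples.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A tester-learner that, on any labeled distribution, either rejects or outputs $h$ with $\err(h)\le\opt+\eps$. It accepts whenever the marginal lies in $\DD$.
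\item A TDS learner that, on any training and test distributions, either rejects or outputs $h$ with $\err_{\rm test}(h)\le\lambda+\opt_{\rm train}+\eps$. It accepts whenever the two marginals are equal and lie in $\DD$.
\end{enumerate}
\end{theorem}

For fixed $k$, the exponent in the second row is optimal up to a polynomial among statistical query algorithms, because agnostic learning of Gaussian halfspaces already requires $d^{\Omega(1/\eps^2)}$ \cite{DKPZ21}.

\begin{remark}[Scope]
If the marginal has a bounded Poincar\'e constant but is not smooth, the learner can add noise itself. Theorem~\ref{thm:learn}(a) then gives a randomized hypothesis that competes with the smoothed benchmark $\inf_f\pr[f(x+\sigma G)\ne y]$. We do not obtain the unsmoothed benchmark for all log-concave marginals. We also do not know whether the tower in the first row is necessary.
\end{remark}

\section{Spectral Tester}\label{sec:tester}

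This section derives the algorithmic results from Theorem~\ref{thm:approx}. We begin with the population version of tameness.

\begin{lemma}\label{lem:population}
Every $\D\in\DD_\kappa$ is $(\kappa,\ell)$-tame for all $\ell$. If $\D\in\GG_\kappa$ and $n\ge2$ is even, then
\[
(5\kappa n/2)^{n/2}\,\E|\nabla f|^n-\E(f-\E f)^n
\]
is a sum of squares in the coefficients of $f$. In particular, $\D$ is strongly $(3\kappa,\ell)$-tame for all $\ell$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:P} is assumed. For a smooth, compactly supported vector field $u$, let $u^*=\nabla V\cdot u-\operatorname{div}u$. Integration by parts gives $\E[u\cdot\nabla f]=\E[fu^*]$ and
\[
\E(u^*)^2=\E\tr\bigl((\nabla u)^2\bigr)+\E[u^\top\nabla^2V\,u]\le\E|\nabla u|^2+\kappa\,\E|u|^2 .
\]
Take $u=\zeta(x/R)\nabla g$, where $\zeta$ is a smooth cutoff equal to $1$ near the origin. Apply Cauchy--Schwarz and let $R\to\infty$. This proves \eqref{eq:S}.

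For forms in the coefficients of $f$, write $a\preceq b$ if $b-a$ is a sum of squares. We use three standard facts, where $j\ge1$ is an integer.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda$ is a random linear form, then $(\E\Lambda)^n\preceq\E\Lambda^n$. Indeed, $a^n-b^n-nb^{n-1}(a-b)$ is a nonnegative binary form, and hence a sum of squares.
\item If $0\preceq a\preceq b$, then $a^j\preceq b^j$. This follows by factoring $b^j-a^j$.
\item If $a\succeq0$ is random, then $(\E a)^j\preceq\E a^j$. Indeed, $a^j-b^j-jb^{j-1}(a-b)$ is $(a-b)^2$ times a polynomial with nonnegative coefficients.
\end{enumerate}
We now follow the Maurey--Pisier argument \cite{Pis86}. Let $\D$ be the law of $\Psi(Z)$, where $Z$ is Gaussian and $\Psi$ is $\sqrt\kappa$-Lipschitz. Let $Z'$ be an independent copy of $Z$. Write $f(\Psi(Z))-f(\Psi(Z'))$ as the integral of a derivative along $\theta\mapsto Z\sin\theta+Z'\cos\theta$, for $\theta\in[0,\pi/2]$. At each $\theta$, the position and the velocity are independent standard Gaussians. By (i) and (ii),
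\[
\E(f-\E f)^n\preceq(\pi/2)^n(n-1)!!\;\E\bigl|D\Psi(Z)^\top\nabla f(\Psi(Z))\bigr|^n\preceq(5\kappa n/2)^{n/2}\,\E|\nabla f|^n.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{Spectral Tester}\label{alg:spectral}
\KwIn{Multiset $X\subset\R^d$, parameters $\kappa,\ell$}
\textbf{Reject} if \eqref{eq:P} or \eqref{eq:S}, with constant $3\kappa$ and degree $\ell$, fails for the uniform distribution on $X$.\\
(Strong version only.) \textbf{Reject} if, for some even $n$ with $2\le n\le\ell$, the form $(3\kappa n)^{n/2}\E_X|\nabla f|^n-\E_X(f-\E_Xf)^n$ in the coefficients of a degree-$\ell$ polynomial $f$ is not a sum of squares.\\
Otherwise, \textbf{accept}.
\end{algorithm}

Inequality \eqref{eq:P} says that an explicit matrix is positive semidefinite. So does \eqref{eq:S}, since it is equivalent to
\[
2\,\E[\nabla f\cdot\nabla g]\le\|f\|_2^2+\kappa(\|\nabla g\|_2^2+\|\nabla^2g\|_2^2)\quad\text{for all }f,g.
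\]
The additional step in the strong version is a semidefinite program. The running time is polynomial in $|X|$ and $d^{\ell^2}$. As usual we ignore bit complexity; the analysis below leaves slack in every inequality.

\begin{lemma}[Spectral Tester]\label{lem:tester}
Let $\ell\ge\kappa$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item (Soundness.) If Algorithm~\ref{alg:spectral} accepts, the uniform distribution on $X$ is $(3\kappa,\ell)$-tame. For the strong version, it is strongly $(3\kappa,\ell)$-tame.
\item (Completeness.) Suppose $X$ consists of at least $d^{\poly(\ell)}$ independent samples from $\D\in\DD_\kappa$, or from $\D\in\GG_\kappa$ for the strong version. Then with probability at least $0.99$, the algorithm accepts and $\E_\D f^2\le2\,\E_Xf^2$ for all $f$ of degree at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Soundness is immediate. For completeness, fix an $L^2(\D)$-orthonormal basis of the polynomials of degree at most $\ell$ that contains the constant $1$. It has at most $d^{2\ell}$ elements. By Lemmas~\ref{lem:population} and~\ref{lem:moments}, any product of at most $\ell$ basis elements or their first two partial derivatives has second moment at most $\exp(\ell^{O(1)})$. By Chebyshev's inequality and a union bound, we can make all the corresponding empirical averages accurate to any prescribed $d^{-\poly(\ell)}$.

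In particular, the bilinear forms $\E[fg]$, $\E[\nabla f\cdot\nabla g]$ and $\E\langle\nabla^2f,\nabla^2g\rangle$ are estimated to within $\|f\|_2\|g\|_2/(20\kappa)$. Here norms are taken under $\D$. It suffices to check \eqref{eq:P} for $f$, and \eqref{eq:S} for $g$, of mean zero under $\D$. For such polynomials, $\|g\|_2^2\le\kappa\|\nabla g\|_2^2$. Thus the empirical right-hand sides of \eqref{eq:P} and \eqref{eq:S} are at least $0.85$ times their population values. The empirical left-hand sides are at most $1.05^2$ times the population right-hand sides. Both inequalities therefore hold with constant $3\kappa$.

For the strong version, let $c$ be the coefficient vector of $f-\E_\D f$ in our basis. By \eqref{eq:P} and facts (ii) and (iii) above, $|c|^n\preceq\kappa^{n/2}\E_\D|\nabla f|^n$. Also $(3\kappa n)^{n/2}-(5\kappa n/2)^{n/2}\ge\kappa^{n/2}$. So, by Lemma~\ref{lem:population}, the population version of the tested form is $\succeq|c|^n$. Every degree-$n$ monomial satisfies $\pm c^\alpha\preceq|c|^n$. Hence the empirical form is a sum of squares once its coefficients are within $\ell_1$-distance $1$ of the population coefficients. Our sample size ensures this.
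\end{proof}

\subsection{Discrepancy Testing Result}

From now on, $\ell\ge\kappa$ is the degree given by Theorem~\ref{thm:approx} for parameter $3\kappa$ and accuracy $\eps/4$. Samples have size $d^{\poly(\ell)}$, and we use the strong version of the tester when $\DD=\GG_\kappa$. Note that $\poly(\ell)$ again has the form shown in Table~\ref{tab:main}.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Draw samples $X$ from $\D$ and $X'$ from $\D'$, of equal size, and let $\mu$ be uniform on their union. Run Algorithm~\ref{alg:spectral} on the union. Accept if it accepts and, in addition,
\begin{equation}\label{eq:chow}
\bigl|\E_X[hQ]-\E_{X'}[hQ]\bigr|\le\tfrac{\eps}{4}\,\|Q\|_{L^2(\mu)}\quad\text{for all $Q$ of degree at most $\ell$}.
\end{equation}
Checking \eqref{eq:chow} amounts to computing the norm of a linear functional.

\paragraph{Soundness.} Suppose the tester accepts, and let $f\in\C_{k,m}$. Theorem~\ref{thm:approx} gives $Q$ with $\|f-Q\|_{L^2(\mu)}\le\eps/4$, and so $\|Q\|_{L^2(\mu)}\le2$. Therefore
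\[
\bigl|\E_X[hf]-\E_{X'}[hf]\bigr|\le\eps/2+2\,\E_\mu|f-Q|\le\eps .
\]
The two empirical disagreement rates thus differ by at most $\eps/2$. The class $\{hf:f\in\C_{k,m}\}$ has VC dimension at most $2^m\poly(d^k,m)$. With probability at least $0.99$, all empirical disagreement rates are within $\eps/4$ of the true ones, and the claim follows.

\paragraph{Completeness.} If $\D=\D'\in\DD$, then Lemma~\ref{lem:tester} applies to the union. For each element $\phi$ of an orthonormal basis under $\D$, the quantity $\E_X[h\phi]-\E_{X'}[h\phi]$ has mean zero and variance at most $2/|X|$. With probability at least $0.99$, the left side of \eqref{eq:chow} is therefore at most $(\eps/8)\|Q\|_{L^2(\D)}$ for all $Q$. The last assertion of Lemma~\ref{lem:tester} gives \eqref{eq:chow}.
\end{proof}

\subsection{Applications to Testable and TDS Learning}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
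For (a), draw a labeled sample and run Algorithm~\ref{alg:spectral} on its points. If it accepts, find a polynomial $P$ of degree at most $\ell$ that minimizes the empirical mean of $|y-P(x)|$. Output $h=\sign(P-t)$ for the empirically best threshold $t$, as in \cite{KKMS08}. Completeness follows from Lemma~\ref{lem:tester}.

For soundness, a uniformly random $t\in[-1,1]$ has expected empirical error at most half the mean of $|y-P(x)|$. Let $f\in\C_{k,m}$, and compare $P$ with the approximator of $f$ given by Theorem~\ref{thm:approx} on the sample. This shows that the empirical error of $h$ exceeds that of $f$ by at most $\eps/8$. Uniform convergence for $\C_{k,m}$ and for degree-$\ell$ PTFs gives $\err(h)\le\opt+\eps$, with probability at least $0.99$ under any distribution.

For (b), run (a) on the training data. Then run the tester of Theorem~\ref{thm:disc} on $h$, with fresh samples from the two marginals $\D$ and $\D'$. Use accuracy $\eps/2$ in both steps. Completeness follows from that of the two steps. If both accept, then for every $f\in\C_{k,m}$,
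\begin{align*}
\err_{\rm test}(h)&\le\err_{\rm test}(f)+\pr_{\D'}[h\ne f]\le\err_{\rm test}(f)+\pr_{\D}[h\ne f]+\eps/2\\
&\le\err_{\rm test}(f)+\err_{\rm train}(f)+\opt_{\rm train}+\eps .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sandwich}]
Let $\nu$ be any finitely supported distribution that matches the moments of $\D$ up to degree $2\ell^2$. The mixture $\mu=(\D+\nu)/2$ has these moments too. By Lemma~\ref{lem:population}, it is $(3\kappa,\ell)$-tame, and strongly so if $\D\in\GG_\kappa$. Let $Q$ approximate $f$ under $\mu$. Since $\E_\D Q=\E_\nu Q$,
\[
|\E_\D f-\E_\nu f|\le2\,\E_\mu|f-Q|\le\eps/2 .
\]
The rest is the usual duality \cite{GKK23}. For a moment vector $z$, let $U(z)$ be the supremum of $\E_\nu f$ over finitely supported $\nu$ with moments $z$. The function $U$ is bounded and concave on the convex hull of the moment vectors of single points. The moment vector of $\D$ is interior to this set, because $\D$ has a density. A supergradient of $U$ there defines a polynomial $p_{\rm up}\ge f$ of degree at most $2\ell^2$ with $\E_\D p_{\rm up}\le\E_\D f+\eps/2$. Applying the same argument to $-f$ gives $p_{\rm down}$.
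\end{proof}

\section{Approximation under Tame Distributions}\label{sec:approx}

We now prove Theorem~\ref{thm:approx}. Throughout, $\mu$ is a tame distribution and all norms are taken under $\mu$. We repeatedly use Lemma~\ref{lem:moments}, in the following form: if $F$ is a tensor-valued polynomial of degree $O(k)$, and $\mu$ is tame at a sufficiently large degree $O(kr)$, then
\begin{equation}\label{eq:hyper}
\|F\|_{1,r}\le\poly(\kappa r)\,\|F\|_2 .
\end{equation}

\subsection{Decomposing a Polynomial}

For a matrix $H$, let $|H|_4=|HH^\top|^{1/2}$ be its Schatten $4$-norm. For a matrix-valued polynomial $H$, let $H_{\rm row}$ be the block row $(\partial_1H,\dots,\partial_dH)$, and let $H_{\rm col}$ be the block column with the same blocks.

\begin{lemma}[Matrix Poincar\'e Inequality]\label{lem:matrix}
Suppose that $\E H=0$ and that \eqref{eq:P} holds up to degree $2\deg H$. Then
\[
\E|H|_4^4\le18\kappa^2\max\bigl\{\E|H_{\rm row}|_4^4,\ \E|H_{\rm col}|_4^4\bigr\}.
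\]
\end{lemma}

\begin{proof}
We have $\E|H|_4^4=|\E HH^\top|^2+\E|HH^\top-\E HH^\top|^2$. Applying \eqref{eq:P} to $H^\top v$, for each fixed $v$, gives $0\preceq\E HH^\top\preceq\kappa\,\E H_{\rm row}H_{\rm row}^\top$. The first term is therefore at most $\kappa^2\E|H_{\rm row}|_4^4$. Applying \eqref{eq:P} to $HH^\top$ bounds the second term by
\begin{align*}
4\kappa\,\E\sum_i|(\partial_iH)H^\top|^2&=4\kappa\,\E\tr\bigl(H^\top H\,H_{\rm col}^\top H_{\rm col}\bigr)\\
&\le4\kappa\,\E\bigl[|H|_4^2\,|H_{\rm col}|_4^2\bigr]\le\tfrac12\E|H|_4^4+8\kappa^2\E|H_{\rm col}|_4^4 .
\end{align*}
Rearranging completes the proof.
\end{proof}

In the next lemma, it is essential that $B$ does not depend on $N$.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $k\ge1$ and $s\ge\kappa$. There is $B=\poly(s)$, with $B\ge1$, such that the following holds for every $N\ge4$. If $\mu$ is $(\kappa,8kN)$-tame, every real polynomial $p$ of degree at most $k$ with $\|p\|_2\le s$ can be written as
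\[
p=q+\sum_{j=1}^M\xi_ju_j^2+p',\qquad\xi_j\in\{\pm1\},
\]
where:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $q$ has degree at most $k$, $\E q=0$ and $\|\nabla q\|_N\le B$;
\item $u_j$ and $p'$ have degree at most $k-1$, and $M$, $\|u_j\|_2$ and $\|p'\|_2$ are at most $\poly(sN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$, take $q=p-\E p$ and $M=0$. Its gradient is constant, so \eqref{eq:hyper} gives the claim. Assume $k\ge2$.

For a symmetric tensor $A$ of order $a$, let $P_A$ be the Appell polynomial defined by $\nabla^aP_A=A$ and $\E\nabla^jP_A=0$ for $j<a$. It is obtained by choosing the coefficients from the highest degree down. Repeated use of \eqref{eq:P} gives
\begin{equation}\label{eq:appell}
\|\nabla^jP_A\|_2\le\kappa^{(a-j)/2}|A|\qquad(0\le j\le a).
\end{equation}

\paragraph{Removing Products.} Let $T=\nabla^kp$. By \eqref{eq:hyper}, $|T|\le\poly(s)$. Fix $\eta>0$, to be chosen below, and start with $T'=T$. Suppose some flattening of $T'$ into a $d^a\times d^{k-a}$ matrix, with $1\le a<k$, has operator norm greater than $\eta$. Since $T'$ is symmetric, there are symmetric tensors $A,A'$ of orders $a,k-a$ and norm at most $1$ with $c=\langle T',A\otimes A'\rangle>\eta$. Subtract $c\sym(A\otimes A')$ from $T'$. This reduces $|T'|^2$ by at least $c^2$.

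After at most $|T|^2/\eta^2$ steps, every such flattening has operator norm at most $\eta$, and $|T'|\le|T|$. Each subtracted tensor is the $k$-th derivative of
\[
\alpha P_AP_{A'}=\Bigl(\frac{\alpha P_A+P_{A'}}2\Bigr)^2-\Bigl(\frac{\alpha P_A-P_{A'}}2\Bigr)^2,\qquad\alpha=c\Big/\binom ka .
\]
These squares are the terms $\xi_ju_j^2$. Set $q=P_{T'}$ and let $p'$ be what remains of $p$. Then $p'$ has degree at most $k-1$. By \eqref{eq:appell} and \eqref{eq:hyper}, the quantities in (b) are at most $\poly(s/\eta)$.

\paragraph{Bounding the Gradient.} Apply Lemma~\ref{lem:matrix} $k-2$ times, starting from $H=\nabla^2q$. Each matrix to which it is applied is a flattening of $\nabla^jq$ for some $j<k$, so it has mean zero. The process ends at flattenings of $T'$ with at least one index on each side. Hence
\[
\E|\nabla^2q|_4^4\le(18\kappa^2)^{k-2}\,\eta^2|T|^2 .
\]
Let $w=|\nabla q|^2-\E|\nabla q|^2$. By \eqref{eq:P}, Cauchy--Schwarz and \eqref{eq:hyper},
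\[
\|w\|_2^2\le4\kappa\,\E|\nabla^2q\,\nabla q|^2\le4\kappa\,\bigl(\E|\nabla^2q|_4^4\bigr)^{1/2}\|\nabla q\|_4^2\le\poly(s)\,\eta .
\]
Applying \eqref{eq:hyper} to $w$, we can choose $\eta=1/\poly(sN)$ so that $\|w\|_N\le1$. Then \eqref{eq:appell} gives
\[
\|\nabla q\|_N^2\le\E|\nabla q|^2+\|w\|_N\le\kappa^{k-1}|T|^2+1 ,
\]
which is $\poly(s)$ and does not depend on $N$.
\end{proof}

\subsection{Approximating Smooth Functions of Polynomials}

We treat the two cases of Theorem~\ref{thm:approx} together. For a sufficiently large constant $C_k$, put
\[
\ell_k(s)=\exp^{(k)}(C_ks^{C_k})\ \text{ in the tame case},\qquad\ell_k(s)=C_ks^{C_k}\ \text{ in the strongly tame case}.
\]
In the second case, every tameness hypothesis below is understood to be strong tameness.

\begin{proposition}[Approximating Exponentials]\label{prop:exp}
Let $s\ge\kappa$ be an integer and let $\mu$ be $(\kappa,\ell_k(s))$-tame. For every real polynomial $p$ of degree at most $k$ with $\|p\|_2\le s$, there is a complex polynomial $Q$ of degree at most $\ell_k(s)$ with $\|e^{ip}-Q\|_{1,s}\le e^{-s}$.
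\end{proposition}

The proof is by induction on $k$. We first record a consequence of the statement for a given degree.

\begin{lemma}[Superposition]\label{lem:fourier}
Suppose Proposition~\ref{prop:exp} holds for degree $k$. Let $s\ge\max\{\kappa,M\}$, and let $u_1,\dots,u_M,p'$ be real polynomials of degree at most $k$ and $L^2$ norm at most $s$. Let
\[
G(y)=\int_{\R^M}e^{i\theta\cdot y}\,\widehat G(\theta)\,d\theta,\qquad|\widehat G(\theta)|\le e^{s-|\theta|^2/s}.
\]
There is $\ell=\ell_k(\poly(s))$ such that, if $\mu$ is $(\kappa,\ell)$-tame, then $G(u)e^{ip'}$ is within $e^{-s}$ of a polynomial of degree at most $\ell$ in the norm $\|\cdot\|_{1,s}$.
\end{lemma}

\begin{proof}
The distance to the polynomials of degree at most $\ell$ is a seminorm. By Minkowski's inequality, it suffices to integrate the distance of $e^{i(\theta\cdot u+p')}$ against $|\widehat G(\theta)|$. We have $\int|\widehat G|\le e^s(\pi s)^{M/2}=e^{\poly(s)}$.

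Choose a sufficiently large $R=\poly(s)$. For $|\theta|>R$, use the bound $\|e^{i(\theta\cdot u+p')}\|_{1,s}\le(1+|\theta|)\poly(s)$, which follows from \eqref{eq:hyper}. The Gaussian decay of $\widehat G$ makes this part of the integral at most $e^{-s}/2$. For $|\theta|\le R$, the polynomial $\theta\cdot u+p'$ has $L^2$ norm at most $\poly(s)$. Apply Proposition~\ref{prop:exp} with a parameter $s'=\poly(s)$ large enough that $e^{-s'}\int|\widehat G|\le e^{-s}/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
The case $k=0$ is trivial. Let $k\ge1$, let $B$ be as in Lemma~\ref{lem:decomp}, and put $A=3\sqrt\kappa B$. Let $t=\poly(s)$ be sufficiently large. Let $N_0$ and $\varphi$ be given by Lemma~\ref{lem:univariate} with parameters $A$, $r=4s$ and $t$. Set $N=\max\{2N_0,4s\}$, and decompose $p$ by Lemma~\ref{lem:decomp}. Note that $N=\exp(\poly(s))$ in the tame case, and $N=\poly(s)$ in the strongly tame case. We approximate the two factors of $e^{ip}=e^{iq}\cdot e^{i(p-q)}$ separately.

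\paragraph{The First Factor.} By \eqref{eq:P}, $\|q\|_2\le\sqrt\kappa B$. For $1\le n\le N_0$, apply Lemma~\ref{lem:moments}(b) with a power of two between $\max\{n,2\}$ and $2n$. This gives $\|q\|_n\le An$. In the strongly tame case, \eqref{eq:G} gives $\|q\|_n\le A\sqrt n$ instead. By Lemma~\ref{lem:univariate} and H\"older's inequality,
\begin{equation}\label{eq:first}
\|e^{iq}-\varphi(q)\|_{1,2s}\le e^{-t}(1+\|\nabla q\|_{4s})\le(1+B)e^{-t}.
\end{equation}

\paragraph{The Second Factor.} Write $e^{i(p-q)}=G(u)e^{ip'}$, where $G(y)=\exp(i\sum_j\xi_jy_j^2)$. If $M=0$, the inductive hypothesis applies directly. Otherwise, we damp $G$ so that Lemma~\ref{lem:fourier} applies. For an integer $n\ge2$ and $0<\gamma\le1/n$, define
\[
b(y)=1-e^{-\gamma|y|^2},\qquad G_n=G\cdot(1-b^n).
\]
We have $|G-G_n|\le b^{n-1}$, $|\nabla(G-G_n)|\le4|y|b^{n-1}$ and $b\le\gamma|y|^2$. By H\"older's inequality and \eqref{eq:hyper},
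\[
\bigl\|(G-G_n)(u)\,e^{ip'}\bigr\|_{1,2s}\le\poly(sN)\,\bigl(\gamma\|u\|_{8sn}^2\bigr)^{n-1},
\]
where the prefactor does not depend on $n$. Choose $n=\poly(sN)$ so that the prefactor times $2^{-(n-1)}$ is at most $e^{-t}$. Then choose $\gamma=1/\poly(sN)$ so that $\gamma\le1/n$ and $\gamma\|u\|_{8sn}^2\le1/2$. The error is now at most $e^{-t}$.

By the binomial theorem, $G_n$ is a linear combination of the functions $G(y)e^{-l\gamma|y|^2}$, for $1\le l\le n$, with coefficients of total absolute value at most $2^n$. Each of these is a product of one-dimensional factors
\[
e^{-zy_j^2}=(4\pi z)^{-1/2}\int_\R e^{-\theta^2/(4z)}e^{i\theta y_j}\,d\theta,\qquad z=l\gamma\mp i .
\]
Here $1\le|z|^2\le2$ and $\operatorname{Re}(1/z)\ge\gamma/2$. It follows that $|\widehat G_n(\theta)|\le2^ne^{-\gamma|\theta|^2/8}$. Apply Lemma~\ref{lem:fourier} for degree $k-1$, with parameter $\poly(sN)$. We obtain a polynomial $Q'$ of degree $\ell_{k-1}(\poly(sN))$ with
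\begin{equation}\label{eq:second}
\|e^{i(p-q)}-Q'\|_{1,2s}\le2e^{-t}.
\end{equation}

\paragraph{Combining the Factors.} Let $Q=\varphi(q)Q'$. H\"older's inequality gives $\|fg\|_{1,s}\le\|f\|_{1,2s}\|g\|_{1,2s}$. The functions $e^{iq}$ and $e^{i(p-q)}$ have $\|\cdot\|_{1,2s}$-norm at most $1+B+\|\nabla p\|_{2s}=\poly(s)$. This bound does not depend on $t$ or $N$. So \eqref{eq:first} and \eqref{eq:second} give $\|e^{ip}-Q\|_{1,s}\le\poly(s)e^{-t}$, which is at most $e^{-s}$ for our choice of $t$.

The degree of $Q$, and the degree of tameness that we used, are both at most $\poly(sN)+\ell_{k-1}(\poly(sN))$. In both cases this is at most $\ell_k(s)$ when $C_k$ is large enough.
\end{proof}

\begin{corollary}[Smooth Functions]\label{cor:smooth}
Let $G:\R^m\to\R$ be $C^2$, with $|G|,|\nabla G|,|\nabla^2G|\le B$, where $B\ge1$. Let $p=(p_1,\dots,p_m)$ be real polynomials of degree at most $k$ and $L^2$ norm at most $B$. For $\delta\in(0,1)$, there is $\ell=\ell_k(\poly(\kappa mB/\delta))$ such that, if $\mu$ is $(\kappa,\ell)$-tame, then $\|G(p)-Q\|_{1,4}\le\delta$ for some real polynomial $Q$ of degree at most $\ell$.
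\end{corollary}

\begin{proof}
For $\gamma\in(0,1)$, let $G_1$ be the convolution of $G(y)e^{-\gamma|y|^2}$ with the density of $\mathcal N(0,\gamma I_m)$. The bounds on $G$ give
\[
|G-G_1|+|\nabla(G-G_1)|\le\poly(mB)\sqrt\gamma\,(1+|y|),\qquad|\widehat G_1(\theta)|\le B(\pi/\gamma)^{m/2}e^{-\gamma|\theta|^2/2}.
\]
By \eqref{eq:hyper}, some $\gamma=1/\poly(\kappa mB/\delta)$ gives $\|G(p)-G_1(p)\|_{1,4}\le\delta/2$. Apply Lemma~\ref{lem:fourier} to $G_1$ with $p'=0$, and take real parts.
\end{proof}

\subsection{Anti-Concentration}

So far we have used \eqref{eq:S} only to compare norms of polynomials. We now combine it with Corollary~\ref{cor:smooth} to bound the mass near a decision boundary.

\begin{lemma}[Anti-Concentration]\label{lem:anti}
For $\beta\in(0,1)$, there are $\delta_0=1/\poly(\kappa/\beta)$ and $\ell=\ell_{2k}(\poly(\kappa/\beta))$ such that the following holds. If $\mu$ is $(\kappa,\ell)$-tame, every real polynomial $p$ of degree at most $k$ with $\|p\|_2=1$ satisfies $\pr_\mu[|p|\le\delta_0]\le\beta$.
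\end{lemma}

\begin{proof}
Let $F=\nabla^jp$ for some $j\le k$. By \eqref{eq:hyper}, $\|F\|_2\le\poly(\kappa)$. We first claim that, for $\delta,\delta'\in(0,1)$,
\begin{equation}\label{eq:step}
\pr\bigl[|F|\le\delta,\ |\nabla F|>\delta'\bigr]\le\poly(\kappa)\,\delta/\delta'^2,
\end{equation}
provided that $\mu$ is tame at a sufficiently large degree $\ell_{2k}(\poly(\kappa/\delta))$.

Let $\chi(v)=\delta(\delta^2+v)^{-1/2}$ for $v\ge0$. Extend $\chi$ to $\R$ so that it and its first two derivatives are bounded by $\poly(1/\delta)$. Put $J=\chi(|F|^2)F$, so that $|J|\le\delta$ everywhere. Since $\chi'(v)=-\chi(v)/(2(\delta^2+v))$ for $v\ge0$, and $|\sum_aF_a\nabla F_a|\le|F||\nabla F|$, we have
\[
\langle\nabla F,\nabla J\rangle=\chi\,|\nabla F|^2+2\chi'\Bigl|\sum_aF_a\nabla F_a\Bigr|^2\ge\chi^3\,|\nabla F|^2,
\]
where $\chi$ and $\chi'$ are evaluated at $|F|^2$.

The polynomial $|F|^2$ has degree at most $2k$ and $L^2$ norm at most $\poly(\kappa)$. Corollary~\ref{cor:smooth} gives $Q$ with $\|\chi(|F|^2)-Q\|_{1,4}\le\delta$. Hence $\|J-QF\|_{1,2}\le\poly(\kappa)\delta$, and in particular $\|QF\|_2\le\poly(\kappa)\delta$. Apply \eqref{eq:S} to the \emph{polynomials} $f=QF$ and $g=F$, and then replace $QF$ by $J$. This yields
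\[
\E\bigl[\chi^3|\nabla F|^2\bigr]\le\E\langle\nabla F,\nabla J\rangle\le\poly(\kappa)\,\delta .
\]
Since $\chi^3\ge2^{-3/2}$ when $|F|\le\delta$, this proves \eqref{eq:step}.

Next we find a derivative that is rarely small. Fix $\rho>0$ with $\kappa\rho^2\le1/4$. Let $j\le k$ be the largest index with $a:=\|\nabla^jp\|_2\ge\rho^j$. It exists because $j=0$ qualifies. Then $\|\nabla^{j+1}p\|_2\le\rho a$, so \eqref{eq:P} gives
\[
\E|\nabla^jp-\E\nabla^jp|^2\le\kappa\rho^2a^2 .
\]
Thus $|\E\nabla^jp|\ge3a/4$, and Chebyshev's inequality gives $\pr[|\nabla^jp|\le a/2]\le16\kappa\rho^2$.

Set $\delta_k=\rho^k/2$ and $\delta_i=\delta_{i+1}^3$ for $0\le i<k$. All of these are at most $a/2$. Suppose $|p|\le\delta_0$ at some point. Then either $|\nabla^jp|\le\delta_j$ there, or there is $i<j$ with $|\nabla^ip|\le\delta_i$ and $|\nabla^{i+1}p|>\delta_{i+1}$. By \eqref{eq:step},
\[
\pr[|p|\le\delta_0]\le16\kappa\rho^2+\poly(\kappa)\sum_{i<j}\delta_{i+1}\le\poly(\kappa)\,\rho .
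\]
Take $\rho=\beta/\poly(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Write $f=\Phi(\sign p_1,\dots,\sign p_m)$. If $\|p_i\|_2=0$, then $p_i=0$ almost surely and its sign is constant, so we may drop it. Otherwise, rescale so that $\|p_i\|_2=1$. Let $\delta_0$ be given by Lemma~\ref{lem:anti} with $\beta=\eps^2/(16m)$.

Let $\psi:\R\to[-1,1]$ be a fixed smooth function that equals $\sign$ outside $(-1,1)$, and let $\tilde\Phi$ be the multilinear extension of $\Phi$. Define
\[
G(y)=\tilde\Phi\bigl(\psi(y_1/\delta_0),\dots,\psi(y_m/\delta_0)\bigr).
\]
Then $|G|\le1$, and its first two derivatives are bounded by $\poly(m/\delta_0)$. Moreover $G(p)=f$ unless some $|p_i|\le\delta_0$. Hence $\|f-G(p)\|_2\le2\sqrt{m\beta}=\eps/2$. Corollary~\ref{cor:smooth} approximates $G(p)$ to within $\eps/2$. All the degrees involved are at most $\ell_{2k}(\poly(\kappa m/\eps))$.
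\end{proof}

\section{Hardness without a Spectral Gap}

For functions of a few halfspaces, light tails and smoothing suffice for agnostic learning \cite{KKM13}. For PTFs they are not enough, unless a basic distribution-free problem is easy.

\begin{proposition}\label{prop:hard}
Suppose that $\C_{2,1}$ can be agnostically learned to error $\opt+\eps$ in time $T(d,\eps)$ under every marginal that satisfies $\nabla^2V\preceq I$ and $\E e^{v\cdot x}\le e^{3|v|^2/2}$ for all $v$. Then halfspaces on $\{\pm1\}^n$ with integer weights in $[-n,n]$ can be agnostically learned to error $\opt+2\eps$ under every distribution. The running time is $\poly(n/\eps)\,T(O(n^4/\eps),\eps)$, and the hypothesis is randomized.
\end{proposition}

\begin{proof}
Let $b=\lceil72n^3/\eps\rceil$. Replace each example $z\in\{\pm1\}^n$ by $x=(x^1,\dots,x^n)\in\R^{nb}$, with independent blocks $x^i\sim\mathcal N(0,(2+z_i)I_b)$, and keep its label. The law of $x$ satisfies the subgaussian bound. It is also the convolution of some distribution with a standard Gaussian, so $\nabla^2V\preceq I$.

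Consider a halfspace $\sign(w\cdot z-t)$ with integer weights in $[-n,n]$. We may assume that $t$ is a half-integer. Given $z$, the quadratic $\sum_iw_i(|x^i|^2/b-2)$ has mean $w\cdot z$ and variance at most $18n^3/b$. By Chebyshev's inequality, its threshold at $t$ agrees with the halfspace except with probability $\eps$. Run the assumed learner on the transformed examples, and transform each new point in the same way before classifying it.
\end{proof}

No polynomial-time algorithm is known for this distribution-free problem; see \cite{Dan16} for evidence that distribution-free agnostic learning of halfspaces is hard. The bound on $\nabla^2V$ cannot simply be dropped either. Any distribution on the cube has a finite Poincar\'e constant after adding arbitrarily small Gaussian noise, and rescaling makes that constant at most $1$.

\appendix
\section{Additional Tools}

\subsection{Moments of Polynomials}

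\begin{lemma}\label{lem:moments}
Let $k\ge1$ and $r\ge2$, and let $\mu$ be $(\kappa,\ell)$-tame with $\ell\ge2kr$. Every tensor-valued polynomial $F$ of degree at most $k$ satisfies:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|\nabla F\|_2^2\le(2\kappa)^k\|F\|_2^2$;
\item $\|F\|_{r'}^2\le\|F\|_2^2+\kappa r'^2\|\nabla F\|_{r'}^2$ for every power of two $r'$ with $2\le r'\le2r$;
\item $\|F\|_r\le(4\kappa r)^{k^2}\|F\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on the degree; it is trivial for constants. Apply \eqref{eq:S} with $f=g=F$, and apply the inductive hypothesis to $\nabla F$. This gives
\[
\|\nabla F\|_2^4\le\kappa\bigl(1+(2\kappa)^{k-1}\bigr)\|F\|_2^2\,\|\nabla F\|_2^2\le(2\kappa)^k\|F\|_2^2\,\|\nabla F\|_2^2 .
\]

For (b), let $n\le r$ be even. Then $|F|^n$ is a polynomial whose gradient has norm at most $n|F|^{n-1}|\nabla F|$. By \eqref{eq:P} and H\"older's inequality,
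\[
\|F\|_{2n}^{2n}\le\|F\|_n^{2n}+\kappa n^2\|F\|_{2n}^{2n-2}\|\nabla F\|_{2n}^2 .
\]
Since $\|F\|_n\le\|F\|_{2n}$, we get $\|F\|_{2n}^2\le\|F\|_n^2+\kappa n^2\|\nabla F\|_{2n}^2$. Sum this over $n=2,4,\dots,r'/2$.

For (c), let $r'\in[r,2r]$ be a power of two, and let $H_j$ be the best constant in $\|F\|_{r'}\le H_j\|F\|_2$ for degree $j$. Then $H_0=1$. Parts (a) and (b) give $H_j^2\le2\kappa r'^2(2\kappa)^kH_{j-1}^2$ for $1\le j\le k$. Iterating proves the claim.
\end{proof}

\subsection{Approximation in One Variable}

The expansion in the next proof is of Meixner--Pollaczek type. See \cite{BK25} for sharp results on approximation with exponential weights. We need a version that uses only finitely many moments.

\begin{lemma}\label{lem:univariate}
Let $A,t\ge2$, and let $r\ge2$ be an integer. There are an integer $N=\exp(\poly(Art))$ and a complex polynomial $\varphi$ of degree at most $N$ such that
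\[
\|\varphi(Y)-e^{iY}\|_r+\|\varphi'(Y)-ie^{iY}\|_r\le e^{-t}
\]
for every real random variable $Y$ with $\|Y\|_n\le An$ for $n=1,\dots,N$. If the hypothesis is strengthened to $\|Y\|_n\le A\sqrt n$, one can take $N=\poly(Art)$.
\end{lemma}

\begin{proof}
Under the stronger hypothesis, let $\varphi$ be the degree-$D$ Taylor polynomial of $e^{iy}$. The two errors are at most $|y|^n/n!$, with $n=D+1$ and $n=D$ respectively. Moreover
\[
\|Y^n/n!\|_r\le(A\sqrt{nr})^n/n!\le\bigl(eA\sqrt{r/n}\bigr)^n .
\]
So $D=\poly(Art)$ and $N=(D+1)r$ suffice.

For the general case, put $c=1/(2eAr)$. On the complex unit disc, define
\[
\omega(z)=\frac{2ci}{\pi}\log\frac{1+z}{1-z},\qquad e^{y\omega(z)}=\sum_{n\ge0}P_n(y)z^n .
\]
Since $\omega(0)=0$, each $P_n$ is a polynomial of degree at most $n$. We have $|\operatorname{Re}\omega|<c$ on the disc, so Cauchy's estimate gives $|P_n(y)|\le e^{c|y|}$ for real $y$. We also have $|\omega(z)|\le2c|z|$ for $|z|\le1/2$. Cauchy's estimate on the circle of radius $1/(2+|y|)$ therefore gives $|P_n(y)|\le2(2+|y|)^n$.

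The point $z_0=\tanh(\pi/(4c))$ satisfies $\omega(z_0)=i$ and $1-z_0\ge e^{-\pi/(2c)}$. For $D\ge3$, let
\[
\varphi(y)=1+i\int_0^y\sum_{n\le D}P_n(v)z_0^n\,dv,\qquad\Delta(y)=|\varphi(y)-e^{iy}|+|\varphi'(y)-ie^{iy}| .
\]
The two estimates on $P_n$ give
\[
\Delta(y)\le\tau e^{c|y|}\quad\text{with }\tau=\frac{(1+1/c)\,z_0^{D+1}}{1-z_0},\qquad\text{and}\qquad\Delta(y)\le(2+|y|)^{3D}.
\]
Put $n_0=3Dr$ and $N=\lceil2(2+2An_0)^2\rceil$.

For $|y|\le N$, we have $cr|y|\le N/2$. Markov's inequality for a Poisson variable then gives $e^{cr|y|}\le2\sum_{n\le N}(cr|y|)^n/n!$. For $|y|>N$, we have $\Delta(y)^r\le(2+|y|)^{2n_0}/N^{n_0}$. Taking expectations, and using $n!\ge(n/e)^n$,
\[
\E\,\Delta(Y)^r\le2\tau^r\sum_{n\le N}(crAe)^n+\frac{(2+2An_0)^{2n_0}}{N^{n_0}}\le4\tau^r+2^{-3Dr}.
\]
Some $D=\exp(\poly(Art))$ makes $\|\Delta(Y)\|_r\le e^{-t}/2$, which proves the lemma.
\end{proof}

\end{document}
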